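\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tmin}{T_{\mathrm{min}}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Large systolic ratio by iteration]{Integrable contact forms
with large systolic ratio by iterating a bump}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Geiges, Hedicke and Sa\u{g}lam
that the systolic ratio is unbounded on the Bott-integrable contact forms
defining a given Bott-integrable contact structure on a closed
$3$-manifold. In place of the plug of Abbondandolo, Bramham, Hryniewicz and
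Salom\~ao we use one fixed bump function. It lowers the volume
by a universal factor, and this step can be repeated.
\end{abstract}

\maketitle

\section{Introduction}
A systolic inequality bounds the length of the shortest closed orbit
of a flow in terms of the volume of the underlying space. For a contact form
$\alpha$ on a closed $3$-manifold~$M$, write $\vol(M,\alpha)$ for the integral
of $|\alpha\wedge\rmd\alpha|$, and $\Tmin(M,\alpha)$ for the least period
of a closed Reeb orbit. Such orbits exist~\cite{taub07}, and
by compactness the least period is attained and positive. The quantity
to be bounded is the \emph{systolic ratio}
\[ \rho(M,\alpha):=\frac{\Tmin(M,\alpha)^2}{\vol(M,\alpha)}.\]

This point of view goes back to \'Alvarez Paiva and Balacheff~\cite{apba14}.
Abbondandolo, Bramham, Hryniewicz and Salom\~ao (ABHS) showed that
fixing the contact structure does not bound~$\rho$
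\cite{abhs18,abhs19}; for higher dimensions see~\cite{sagl21}.
Bounds do hold near Zoll forms~\cite{abbe23}, and for $S^1$-invariant forms
on a Seifert bundle of non-zero Euler number~\cite{vial24}.
In \cite{vial24} it is also remarked that on $S^3$ the methods of ABHS yield
Liouville-integrable examples with large systolic ratio.

Following \cite{ghs24}, a \emph{Bott integral} of $\alpha$ is a Morse--Bott
function $f\co M\rightarrow\R$, with critical submanifolds of positive
codimension, that is constant along the Reeb orbits. A contact form
with such an integral is \emph{Bott integrable}, and so is
the contact structure it defines. The purpose of this note is to
give a simpler proof of the following theorem of Geiges, Hedicke and
Sa\u{g}lam~\cite{ghs26}.

\begin{thm}
\label{thm:main}
If $\xi$ is a Bott-integrable contact structure on a closed
$3$-manifold~$M$ and $C$ is any positive number, then $\xi=\ker\alpha$ for some
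Bott-integrable contact form $\alpha$ with $\rho(M,\alpha)>C$.
\end{thm}

The proof in \cite{ghs26} removes almost all of the volume at once. It makes
the contact form linear outside a set of small volume, with a separate
argument for regions of constant irrational slope. It then fills the
linear pieces with ABHS plugs, which are built from disc maps
with controlled actions and Calabi invariant, and it constructs a Bott integral
on the plug.

Our observation is that it suffices to remove a \emph{fixed fraction} of the
volume, however small, while keeping integrability and the condition
$\Tmin>1$. This needs very little. After recalling Lutz forms in
Section~\ref{section:Lutz}, we show in Section~\ref{section:linear}
that after a small perturbation a quarter of the volume
lies in linear pieces whose Reeb orbits have period greater than~$2$.
In Section~\ref{section:bump} we divide the contact form on such a piece by a
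bump function. At worst this halves the periods, and it removes a
proportion of the volume that is the same for all linear pieces.
Section~\ref{section:proof} iterates the two steps. The construction uses
three outside results, each stated where it is needed: the
Reeb--Liouville theorem, Gray stability, and the density of Morse functions.

Several ingredients have precedents. The reduction to linear pieces, and the
use of a Morse function on an annulus as the new integral, come
from \cite{ghs26} and \cite[Section~2.3]{ghs24}. First lengthening the
periods and then removing volume over small discs is also the
principle behind the ABHS plug. \'Alvarez Paiva and Balacheff
\cite{apba14} use the lower semicontinuity of $\Tmin$, and a rescaling away from
the shortest orbits, to lower the volume of a non-Zoll form by some
amount depending on the form. What we add is a rescaling that
preserves integrability and has a universal gain, and its iteration,
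which makes the plug unnecessary.

\section{Periods and volume of Lutz forms}
\label{section:Lutz}
Let $I$ be a compact interval and $T^2=\R^2/\Z^2$. A smooth curve
$h=(h_1,h_2)\co I\rightarrow\R^2$ defines the $1$-form
\[ \alpha_h:=h_1(r)\,\rmd x_1+h_2(r)\,\rmd x_2\]
on $I\times T^2$. This is a contact form, called a \emph{Lutz form},
if and only if $\Delta_h:=h_1h_2'-h_2h_1'$ has no zeros. Its
Reeb vector field is then tangent to the tori $\{r\}\times T^2$ and constant on
each of them. This vector field, regarded as a map $I\rightarrow\R^2$, and the
volume are given by
\begin{equation}
\label{eqn:Lutz}
R_h=\frac{(h_2',-h_1')}{\Delta_h},\qquad
\vol(I\times T^2,\alpha_h)=\int_I|\Delta_h|\,\rmd r.
\end{equation}

\begin{lem}
\label{lem:open}
The curves $h$ for which $\alpha_h$ is a contact form without closed Reeb
orbits of period at most $1$ form a $C^1$-open set.
\end{lem}

\begin{proof}
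The conditions are that $\Delta_h$ has no zeros, and that the compact set
$\{tR_h(r)\co t\in[0,1],\,r\in I\}$ misses the closed set
$\Z^2\setminus\{0\}$. Both are $C^1$-open by~\eqref{eqn:Lutz}.
\end{proof}

Let $f$ be a Bott integral of $(M,\alpha)$. By a \emph{Lutz piece} we mean an
embedded copy of $I\times T^2$ in $M$ on which $\alpha$ is a Lutz form and
$f$ is a function of $r$ with nowhere vanishing derivative.
The Reeb--Liouville theorem \cite[Theorem~2.2]{ghs24}, which is the contact
version of action-angle coordinates, states that every component of a regular
level of $f$ has a Lutz piece as a neighbourhood.

\begin{lem}
\label{lem:half}
There are finitely many Lutz pieces with disjoint interiors whose total
volume exceeds $\frac12\vol(M,\alpha)$.
\end{lem}

\begin{proof}
The function $f$ has finitely many critical values. Each critical level is a
null set, since it consists of a surface and some critical submanifolds. So
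there is a finite disjoint union $J$ of compact intervals of regular values
such that $f^{-1}(J)$ contains more than half of the volume. By the
Reeb--Liouville theorem and the compactness of~$M$, every $t\in J$ has a
neighbourhood in which each compact interval has as its preimage
a finite disjoint union of Lutz pieces. Now subdivide $J$ into sufficiently
short intervals.
\end{proof}

\section{Linear pieces of long period}
\label{section:linear}
We call a Lutz piece \emph{linear of period~$a$} if it has coordinates
$(r,x,y)\in[-1,1]\times T^2$ in which $f=f(r)$ and the contact form equals
\begin{equation}
\label{eqn:linear}
a\,\rmd x+(br+c)\,\rmd y,\qquad a>0,\;b\neq0,\;c\in\R.
\end{equation}
The Reeb vector field is $a^{-1}\partial_x$, so all its orbits have
minimal period~$a$.

\begin{prop}
\label{prop:linear}
Let $\alpha$ be a contact form on $M$ with Bott integral $f$ and
$\Tmin(M,\alpha)>1$, and let $\varepsilon>0$. Then there is a contact form
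$\beta$, also with Bott integral~$f$, such that:
\begin{enumerate}[(i)]
\item $\ker\beta$ is isotopic to $\ker\alpha$;
\item $\Tmin(M,\beta)>1$ and $\vol(M,\beta)<(1+\varepsilon)\vol(M,\alpha)$;
\item $(M,\beta)$ contains finitely many disjoint linear pieces, each of period
greater than~$2$, whose total volume exceeds $\frac14\vol(M,\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix Lutz pieces as in Lemma~\ref{lem:half}, and a smooth function
$\chi\co\R\rightarrow[0,1]$ with compact support in $(-2,2)$ and
equal to $1$ on $[-1,1]$. Given $n\in\N$, we alter $\alpha$ on each of the
pieces $(I\times T^2,\alpha_h)$ as follows.

Divide $I$ into $n$ intervals of equal length $4\delta$, with
midpoints~$r_j$. The rays through the primitive vectors $v\in\Z^2$ with $|v|>n$
are dense in~$\R^2$, since they comprise all but finitely many of the rational
rays. So we can choose primitive vectors $v_j\in\Z^2$ and numbers $s_j>0$ with
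\[ |v_j|>n,\qquad |s_jv_j-h'(r_j)|<\delta.\]
Set
\[ \ell_j(r):=h(r_j)+(r-r_j)s_jv_j,\qquad
k:=h+\sum_j\chi\Bigl(\frac{r-r_j}{\delta}\Bigr)(\ell_j-h).\]
For $|r-r_j|\leq2\delta$ we have $|\ell_j'-h'|\leq K\delta$, where
$K:=1+2\max|h''|$, and hence $|\ell_j-h|\leq2K\delta^2$. The summands
in the definition of $k$ have disjoint supports, so $\|k-h\|_{C^1}=O(\delta)$.
Thus $k\rightarrow h$ in $C^1$ as $n\rightarrow\infty$. Since $k=h$ near
$\partial I$, replacing $\alpha_h$ by $\alpha_k$ on every piece defines
a smooth $1$-form $\beta$ on~$M$. We claim that it has the required
properties for $n$ large.

For such $n$, all the forms $(1-t)\alpha+t\beta$, $t\in[0,1]$, are contact
forms. Gray stability \cite[Theorem~2.2.2]{geig08} says that a smooth path of
contact structures on a closed manifold is induced by an isotopy, which
gives~(i). The Reeb flow of $\beta$ preserves the tori $\{r\}\times T^2$ in the
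pieces and is unchanged elsewhere. So $f$ remains a Bott integral, and
$\Tmin(M,\beta)>1$ by Lemma~\ref{lem:open}. By \eqref{eqn:Lutz} we have
$\vol(M,\beta)\rightarrow\vol(M,\alpha)$, which completes~(ii).

On $W_j:=[r_j-\delta,r_j+\delta]\times T^2$ we have $k=\ell_j$. Complete
$v_j$ to a basis $e_j,v_j$ of~$\Z^2$, and write $h(r_j)=ae_j+cv_j$. The contact
condition gives $a\neq0$, and we choose the sign of $e_j$ such that $a>0$.
In the coordinates
\[ (r-r_j)/\delta,\qquad x=\langle e_j,(x_1,x_2)\rangle,\qquad
y=\langle v_j,(x_1,x_2)\rangle,\]
the form $\beta|_{W_j}$ is \eqref{eqn:linear} with $b=s_j\delta$, so $W_j$ is a
linear piece. By \eqref{eqn:Lutz}, the vector $R_k$ is orthogonal to $v_j$
there. It is therefore a multiple of a primitive vector of length~$|v_j|$, and
\[ a=|v_j|/|R_k|>n/|R_k|.\]
As $R_k\rightarrow R_h$ uniformly, all these periods exceed $2$ for $n$ large.
Finally, $\Delta_k$ converges uniformly to the continuous function $\Delta_h$,
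whence
\[ \sum_j\vol(W_j,\beta)=\sum_j\int_{r_j-\delta}^{r_j+\delta}|\Delta_k|\,\rmd r
\;\longrightarrow\;\frac12\int_I|\Delta_h|\,\rmd r.\]
Summed over the Lutz pieces, the limit exceeds $\frac14\vol(M,\alpha)$.
This proves~(iii).
\end{proof}

\section{An integrable bump}
\label{section:bump}
Let $A:=[-1,1]\times\R/\Z$ be the annulus with coordinates $(r,y)$. We
regard functions on $A$ as $x$-independent functions on
$W:=[-1,1]\times T^2=A\times(\R/\Z)_x$. The point of the next
proposition is that $F$, $g$ and $\kappa$ do not depend on $a,b,c$.

\begin{prop}
\label{prop:bump}
There are a smooth function $F\co A\rightarrow[1,\infty)$ and a Morse function
$g\co A\rightarrow[-1,1]$, with $F=1$ and $g=r$ near~$\partial A$, and a number
$\kappa\in(0,1)$, such that for every form $\beta$ on $W$
as in \eqref{eqn:linear} the following hold:
\begin{enumerate}[(i)]
\item $g$ is constant along the Reeb orbits of $\beta/F$;
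\item every closed Reeb orbit of $\beta/F$ has period greater than $a/2$;
\item $\vol(W,\beta/F)=(1-\kappa)\vol(W,\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D\subset A$ be the embedded disc $\{r^2+y^2\leq1/16\}$; on $D$ we treat
$y$ as a real-valued coordinate. Take a smooth function $g$ on $A$ that equals
$r$ near $\partial A$, equals $r^2+y^2$ near~$D$, and satisfies $|g|<1$ in the
interior of~$A$. It has no degenerate critical points near $\partial A\cup D$.
By the density of Morse functions (see \cite[\S2]{miln65}), an
arbitrarily small perturbation supported away from $\partial A\cup D$ makes it
a Morse function, still with values in $[-1,1]$.

Let $u\geq0$ be a smooth function of $r^2+y^2$ on~$D$, not identically zero
and compactly supported in the interior of~$D$. Extend it by zero to~$A$, and
set $F:=1+u$. After multiplying $u$ by a small positive constant, we have
\begin{equation}
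\label{eqn:small}
0<F-rF_r<2,
\end{equation}
where subscripts on $F$ and $g$ denote partial derivatives.

Now let $\beta=a\,\rmd x+(br+c)\,\rmd y$ be given. The vector field
\[ X:=\frac1b\bigl(F_r\,\partial_y-F_y\,\partial_r\bigr)
+\frac1a\Bigl(F-\frac{br+c}{b}\,F_r\Bigr)\partial_x\]
satisfies $\beta(X)=F$, $i_X\rmd\beta=-\rmd F$ and $\rmd F(X)=0$. It follows
that
\[ i_X\rmd(\beta/F)=F^{-1}i_X\rmd\beta-F^{-2}\,i_X(\rmd F\wedge\beta)=0,\]
so $X$ is the Reeb vector field of $\beta/F$.

(i) We have $\rmd g(X)=(F_rg_y-F_yg_r)/b$. This vanishes, because $F$ is a
function of $g$ on $D$ and constant outside~$D$.

(ii) Over the complement of the support of $u$ we have $X=a^{-1}\partial_x$,
and the orbits are circles of period~$a$. Any other closed orbit $\gamma$, of
period $T$ say, lies in $D\times\R/\Z$. Consider the closed $1$-form
\[ \sigma:=a\,\rmd x+c\,\rmd y=\beta-br\,\rmd y.\]
Since $\rmd y$ is exact on $D\times\R/\Z$, we have $\int_{\gamma}\sigma\in a\Z$.
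On the other hand, $\sigma(X)=F-rF_r$, so $0<\int_{\gamma}\sigma<2T$
by~\eqref{eqn:small}. Hence $a\leq\int_{\gamma}\sigma<2T$.

(iii) The volume form of $\beta/F$ is $F^{-2}\beta\wedge\rmd\beta$, and
$\beta\wedge\rmd\beta=ab\,\rmd x\wedge\rmd r\wedge\rmd y$ has constant density.
So the claim holds with
\[ \kappa:=1-\frac12\int_AF^{-2}\,\rmd r\,\rmd y.\]
This number lies in $(0,1)$, since $A$ has area~$2$, $F\geq1$ and
$F\not\equiv1$.
\end{proof}

\begin{rem}
It matters that the bump sits in a disc. If $F$ were a function of $r$ alone,
closed orbits could wind around the $y$-circle. The term
$c\int_{\gamma}\rmd y$ might then nearly cancel $a\int_{\gamma}\rmd x$, and the
argument for (ii) would fail. This is the one step at which the torus symmetry
of a Lutz piece is broken.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}
\label{section:proof}
Call a contact form $\alpha$ \emph{admissible} if it is Bott integrable,
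defines~$\xi$, and has $\Tmin(M,\alpha)>1$. A sufficiently large constant
multiple of any Bott-integrable form defining $\xi$ is admissible. With $\kappa$
from Proposition~\ref{prop:bump}, set $q:=1-\kappa^2/16<1$. We show that for
every admissible $\alpha$ there is an admissible $\alpha'$ with
\begin{equation}
\label{eqn:step}
\vol(M,\alpha')<q\vol(M,\alpha).
\end{equation}

Apply Proposition~\ref{prop:linear} with $\varepsilon=\kappa/4$. This gives a
form~$\beta$, a Bott integral~$f$, and linear pieces $W_1,\ldots,W_N$ of period
greater than~$2$. After pulling all of these back by a diffeomorphism of~$M$, we
may assume that $\ker\beta=\xi$. On $W_i$ write $f=f_i(r)$, where $f_i'\neq0$
on $[-1,1]$. Define
\[ (\alpha',\widetilde f\,):=
\begin{cases}
(\beta/F,\,f_i\circ g) & \text{on $W_i$, $i=1,\ldots,N$},\\
(\beta,\,f)            & \text{elsewhere}.
\end{cases}\]
Both are smooth, because $F=1$ and $g=r$ near~$\partial W_i$, and
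$\ker\alpha'=\xi$.

Since $f_i'\neq0$, the composition $f_i\circ g$ is a Morse function on~$A$. So
$\widetilde f$ is a Morse--Bott function on~$M$, whose critical set is that of
$f$ together with finitely many circles. It is a Bott integral of $\alpha'$ by
Proposition~\ref{prop:bump}(i). The pieces $W_i$ are invariant under the Reeb
flow of~$\alpha'$. Closed orbits inside them have period greater than $1$ by
Proposition~\ref{prop:bump}(ii), and those outside are orbits of~$\beta$. Thus
$\alpha'$ is admissible. By Proposition~\ref{prop:bump}(iii) and
Proposition~\ref{prop:linear},
\begin{align*}
\vol(M,\alpha') & =\vol(M,\beta)-\kappa\sum_i\vol(W_i,\beta)\\
 & <\Bigl(1-\frac{\kappa}{4}\Bigr)\Bigl(1+\frac{\kappa}{4}\Bigr)\vol(M,\alpha),
\end{align*}
which is~\eqref{eqn:step}.

Starting from any admissible form $\alpha_0$ and repeating this step $m\geq1$
times, we obtain an admissible form $\alpha_m$ with
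\[ \rho(M,\alpha_m)>\frac{1}{q^m\vol(M,\alpha_0)}.\]
For $m$ large, this is greater than~$C$.\qed

\end{document}
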